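\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\wdi}{\lozenge}
\newcommand{\bdi}{\blacklozenge}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Kt}{\mathsf{Kt}}
\newcommand{\Sh}{\mathsf{S}}
\newcommand{\Lab}{\mathsf{G}}
\newcommand{\cut}{(\mathsf{cut})}
\newcommand{\ru}[1]{(\mathsf{#1})}
\newcommand{\der}{\mathcal{D}}
\newcommand{\nest}{\mathfrak{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\so}[1]{\mathsf{#1}}
\DeclareMathOperator{\hgt}{ht}

\title{Labeled to Display Proofs in Polynomial Time for Tense Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of translating labeled proofs into display proofs for tense
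logics. For $\Kt$ extended with finitely many path axioms, every labeled
derivation can be translated in polynomial time into a display derivation with
cut. Without cut, the optimal bound for derivations of size $N$ is
$2^{\Theta(\sqrt N)}$, and a single path axiom attains it. We then turn to
general path axioms $\Pi A\to\Sigma A$, and let the output store repeated
sequents and subformulae only once. In this setting, polynomial translations
with cut exist for all sets of axioms with $|\Pi|\le m$ and $|\Sigma|\le k$ if
and only if $\min(m,k)\le1$. The positive cases include density and other axioms
whose labeled rules create cycles through fresh labels.
\end{abstract}

\section{Introduction}

A logic often has analytic calculi in several formalisms, and translations are
the usual means of comparing them. The existence of a translation shows that the
additional syntax of one formalism can be removed from proofs. Its cost shows
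whether that syntax makes proofs shorter. This paper concerns the cost of passing
from labeled calculi~\cite{Bor08,Neg05}, whose sequents are arbitrary graphs, to
display calculi~\cite{Bel82,Kra96}, whose sequents are trees.

We consider extensions of the minimal tense logic $\Kt$ by \emph{general path
axioms} $\Pi A\to\Sigma A$, where $\Pi,\Sigma\in\{\wdi,\bdi\}^*$. Our display
calculi are the shallow nested calculi of Gor\'e, Postniece and
Tiu~\cite{GPT11}. We use the following terminology.
\begin{description}
\item[Path axiom:] A general path axiom with $|\Sigma|\le1$, such as
transitivity. The customary definition requires $|\Sigma|=1$. We also admit empty
consequents, as in the partial functionality axiom $\bdi\wdi A\to A$.
\item[Guarded axiom:] A general path axiom with $|\Pi|\le1$, such as the density
axiom $\wdi A\to\wdi\wdi A$.
\item[Size and shared size:] The size of a derivation is its number of symbols
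when it is written out as a tree. The shared size counts repeated sequents and
subformulae only once.
\end{description}

Ciabattoni, Lyon, Ramanayake and Tiu~\cite{CLRT21} translated display derivations
into labeled derivations for all general path axioms, and obtained the converse
translation for $|\Sigma|=1$. The converse passes through a deep nested calculus
and cut-elimination, and comes with no bound on size. Two later works give
polynomial bounds for related problems. Lyon~\cite{Lyo24} treats all primitive
tense logics, but translates only a special class of labeled derivations, called
\emph{strict}. Lyon and Ostropolski-Nalewaja~\cite{LO23} relate labeled calculi
with Horn rules to \emph{deep} nested calculi, where propagation along a path of
any length is a single inference. Neither result bounds the cost of taking an
arbitrary labeled derivation to the display calculus.

We first settle this question for path axioms. A direct construction takes a
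cut-free labeled derivation of size $N$ to a cut-free display derivation of size
$2^{O(\sqrt N)}$, and for one fixed axiom no better bound is possible. If cut is
allowed in the output, then polynomial size suffices, even when the input itself
uses cut. We then leave the class of path axioms. For guarded axioms we give a
translation with cut of polynomial shared size. Finally, we show that no further
restriction on the lengths of $\Pi$ and $\Sigma$ guarantees such a translation.

The proofs borrow several ideas. The cut-free lower bound imitates the
exponential area of loops in the Baumslag--Solitar group $BS(1,2)$
(cf.~\cite{Ger92}). The polynomial translation for path axioms collects lemmas in
one growing conjunction, as is done to make Frege proofs
tree-like~\cite{Kra94,Jer09}. In tense logic this conjunction must be available
under both $\square$ and $\blacksquare$, which appears to double the derivation at
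each stage. We avoid the doubling by means of the mountain climbing
theorem~\cite{Whi66,HHMN88,GPY89}. For guarded axioms we make nearby worlds agree
on the truth values attached to a label, using the bitwise construction of ruling
sets from distributed computing~\cite{AGLP89}. The last lower bound is an
adversary argument in the style of Karp, Upfal and Wigderson~\cite{KUW88}.

Section~\ref{s:calc} fixes the calculi, and Section~\ref{s:poly} collects what we
need about labeled polytrees. Sections~\ref{s:cf} and~\ref{s:cut} treat path
axioms without and with cut. Section~\ref{s:gen} treats general path axioms, and
Section~\ref{s:end} records what remains open. The table summarizes the results.
The set of axioms is always finite and fixed, and constants may depend on it.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Axioms & Output & Measure & Worst case & Theorem\\
\hline
$|\Sigma|\le1$ & cut-free & size or shared size & $2^{\Theta(\sqrt N)}$ &
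 \ref{t:cfup}, \ref{t:cflow}\\
$|\Sigma|\le1$ & with cut & size & $N^{O(1)}$ & \ref{t:path}\\
$|\Pi|\le1$ & with cut & shared size & $N^{O(1)}$ & \ref{t:guard}\\
$|\Pi|=|\Sigma|=2$ & with cut & shared size & at least $2^{N^{\Omega(1)}}$ &
 \ref{t:two}\\
\hline
\end{tabular}
\end{center}

\section{Calculi for Tense Logics}\label{s:calc}

Formulae are built from literals $p,\overline p$ with
$\wedge,\vee,\wdi,\square,\bdi,\blacksquare$. We write $\overline A$ or $\neg A$
for the negation normal form of the negation of $A$, and treat
$\to,\leftrightarrow,\top,\bot$ as abbreviations.

A \emph{string} is a word over $\{\wdi,\bdi\}$, and $\eps$ is the empty string.
The inverse $\sigma^{-1}$ is obtained by reversing $\sigma$ and exchanging the two
letters. Thus $\sigma^j$ is defined for every integer $j$. The letter $a$ ranges
over strings of length at most one. We write $\dia\sigma A$ for $\sigma A$ and
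$[\sigma]A$ for $\neg\dia\sigma\neg A$. Throughout, $GP$ is a finite set of
general path axioms, and $\ell\ge2$ bounds the lengths of its strings. We write
$P$ in place of $GP$ for a set of path axioms.

\subsection{Shallow Nested (Display) Calculi}

Nested sequents are given by
$X::=\eps\mid A\mid X,X\mid{\circ}\{X\}\mid{\bullet}\{X\}$, where comma is
associative and commutative with unit $\eps$. Put $\wdi\{X\}={\circ}\{X\}$ and
$\bdi\{X\}={\bullet}\{X\}$, and extend this to strings by $\eps\{X\}=X$ and
$(a\sigma)\{X\}=a\{\sigma\{X\}\}$.

\begin{definition}[The Calculus $\Sh_{GP}$ \cite{GPT11,CLRT21}]
The calculus $\mathsf{SKT}$ has the following rules, for $a\in\{\wdi,\bdi\}$:
\begin{gather*}
\frac{}{X,p,\overline p}\,\ru{id}\qquad
\frac{X,A,B}{X,A\vee B}\,(\vee)\qquad
\frac{X,A\quad X,B}{X,A\wedge B}\,(\wedge)\qquad
\frac{X,Y,Y}{X,Y}\,\ru{c}\qquad
\frac{X}{X,Y}\,\ru{w}\\[1ex]
\frac{X,a\{Y\}}{a^{-1}\{X\},Y}\,\ru{dis}\qquad
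\frac{X,a\{A\}}{X,[a]A}\,\ru{box}\qquad
\frac{X,a\{Y,A\},\dia aA}{X,a\{Y\},\dia aA}\,\ru{dia}
\end{gather*}
The calculus $\Sh_{GP}=\mathsf{SKT}+\mathit{NestSt}(GP)$ adds the rule below left
for each axiom $\Pi A\to\Sigma A$ in $GP$. The calculus $\Sh_{GP}+\cut$ also has
the rule below right.
\[
\frac{X,\Sigma\{Y\}}{X,\Pi\{Y\}}\,\ru{GP}\qquad\qquad
\frac{X,A\qquad\overline A,Y}{X,Y}\,\cut
\]
\end{definition}

We use the fact that $\mathsf{SKT}$ derives every theorem of
$\Kt$~\cite{GPT11}.

\subsection{Labeled Calculi}

A labeled sequent $\Lambda$ consists of a set of relational atoms $Rxy$ or $x=y$
and a multiset of labeled formulae $x:A$. We identify $x=y$ with $y=x$. Let
$R_\wdi xy$, $R_\bdi xy$ and $R_\eps xy$ denote $Rxy$, $Ryx$ and $x=y$,
respectively. An \emph{edge} of $\Lambda$ is a triple $(x,a,y)$ with $R_axy$ in
$\Lambda$. Each atom thus gives an edge $(x,a,y)$ and its reverse $(y,a^{-1},x)$.
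A \emph{walk} is a sequence of consecutive edges, possibly with repetitions. Its
\emph{string} is the concatenation of their middle entries.

\begin{definition}[The Calculus $\Lab_{GP}$ \cite{Bor08,CLRT21}]
The calculus $\mathsf{G3Kt}$ has the following rules, for $a\in\{\wdi,\bdi\}$,
with $y$ fresh in $\ru{box}$:
\begin{gather*}
\frac{}{\Lambda,x:p,x:\overline p}\,\ru{id}\qquad
\frac{\Lambda,x:A,x:B}{\Lambda,x:A\vee B}\,(\vee)\qquad
\frac{\Lambda,x:A\quad\Lambda,x:B}{\Lambda,x:A\wedge B}\,(\wedge)\\[1ex]
\frac{\Lambda,R_axy,y:A}{\Lambda,x:[a]A}\,\ru{box}\qquad
\frac{\Lambda,R_axy,x:\dia aA,y:A}{\Lambda,R_axy,x:\dia aA}\,\ru{dia}
\end{gather*}
The calculus $\Lab_{GP}=\mathsf{G3Kt}+\mathit{LabSt}(GP)$ adds a rule $\ru{GP}$
for each axiom $\Pi A\to\Sigma A$ in $GP$. Its conclusion contains an
equation-free walk from $x$ to $y$ with string $\Pi$. Its premise adds a path from
$x$ to $y$ with string $\Sigma$ and fresh inner labels, or the atom $x=y$ if
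$\Sigma=\eps$. The rule $\cut$ infers $\Lambda$ from $\Lambda,x:A$ and
$\Lambda,x:\overline A$.
\end{definition}

If some consequent is empty, $\Lab_{GP}$ also has \emph{equality rules}
(cf.~\cite{Neg05}). Read bottom-up, one of them adds $x=x$, and another adds
$R_axz$ in the presence of $x=y$ and $R_ayz$. Replacement in formulae is the rule
$\ru{dia}$ with $a=\eps$.

We assume that every label in a premise either occurs in the conclusion or is one
of the fresh labels just mentioned. To arrange this, rename the fresh labels apart
and replace any other new label, in the derivation above it, by a label of the
conclusion. We also delete inferences whose premise equals their conclusion.
Neither operation increases the size.

\subsection{Measuring Derivations}

\begin{definition}[Size and Shared Size]
Derivations are trees. The \emph{size} of a derivation is its total number of
symbols, where labels and variables count as one symbol each. The \emph{shared
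size} of a nested derivation is the number of distinct subformulae occurring in
it, plus the total length of its distinct sequents, where now each formula counts
as one symbol.
\end{definition}

Shared size is the analogue of size in extended Frege systems, and it is at most
linear in size. The following constructions are routine.

\begin{lemma}\label{l:basic}
Let $\Pi A\to\Sigma A$ be in $GP$. In $\Sh_{GP}$:
\begin{enumerate}
\item[(i)] $X,\Pi^{-1}\{Y\}$ follows from $X,\Sigma^{-1}\{Y\}$ by $\ru{GP}$ and at
most $2\ell$ display inferences;
\item[(ii)] $B,\overline B$ has a derivation of polynomial size, in which each
distinct subformula of $B$ contributes $O(1)$ to the shared size;
\item[(iii)] $\dia\Pi B\to\dia\Sigma B$ and
$\dia{\Pi^{-1}}B\to\dia{\Sigma^{-1}}B$ follow from $B,\overline B$ by $O(\ell)$
inferences.
\end{enumerate}
In $\Sh_{GP}+\cut$, modus ponens and both necessitation rules are derivable from
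identities as in (ii) by $O(1)$ inferences, using each premise once.
\end{lemma}

\begin{proof}
For (i), note that $X,\sigma^{-1}\{Y\}$ and $Y,\sigma\{X\}$ are related by
$|\sigma|$ display inferences. Next, $a\{Y\},\dia aC$ follows from $Y,C$ by
$\ru{w}$, $\ru{dis}$ and $\ru{dia}$. This gives the modal case of an induction
proving (ii). It also gives $\Sigma\{\overline B\},\dia\Sigma B$, from which the
first formula in (iii) follows by $\ru{GP}$, $\ru{dis}$, $\ru{box}$ and $(\vee)$.
For the second formula use (i). Necessitation passes from $B$ through
$a^{-1}\{\eps\},B$ and $a\{B\}$ to $[a]B$. Modus ponens consists of two cuts
against $B\wedge\overline C,\overline B,C$.
\end{proof}

\section{Labeled Polytrees and Derived Atoms}\label{s:poly}

\subsection{Reasoning with Polytree Sequents}

A \emph{polytree sequent} is a labeled sequent without equations whose atoms,
taken as undirected edges, form a tree on its labels. Following~\cite{CLRT21},
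each label $x$ of a polytree sequent $\Lambda$ determines a nested sequent
$\nest_x(\Lambda)$. It consists of the formulae labeled by $x$, together with
$a\{\nest_y(\Lambda')\}$ for each edge $(x,a,y)$, where $\Lambda'$ is the part of
$\Lambda$ beyond that edge. Moving $x$ across an edge amounts to one display
inference, so we usually omit the subscript. Conversely, every nested sequent can
be viewed as a rooted polytree. Our translations take a labeled derivation of a
polytree sequent $\Lambda$ to a nested derivation of $\nest(\Lambda)$. In
particular, they take derivations of $x:A$ to derivations of $A$.

\begin{definition}[Polytree Derivation]
A \emph{polytree derivation} is a derivation in $\mathsf{G3Kt}+\cut$ made of
polytree sequents, in which a leaf may also be a sequent $\Lambda,x:B$ accompanied
by a derivation of $B$ in $\Sh_{GP}+\cut$. We say that this derivation of $B$ is
\emph{imported}.
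\end{definition}

\begin{lemma}\label{l:poly}
A polytree derivation of $\Lambda$ of size $M$ can be translated into a derivation
of $\nest(\Lambda)$ in $\Sh_{GP}+\cut$. The result consists of one copy of the
imported derivation for each importing leaf, and $M^{O(1)}$ further symbols.
\end{lemma}

\begin{proof}
For each inference, move the root to its principal label by at most $M$ display
inferences, and apply the nested rule of the same name. Follow each cut by a
contraction. Obtain an importing leaf by weakening.
\end{proof}

We describe polytree derivations bottom-up, as refutations. Say that $u$
\emph{satisfies} $A$ when $u:\overline A$ belongs to the current sequent. The
following moves are available.
\begin{enumerate}
\item[(M1)] If $u$ satisfies $\dia\sigma A$, attach to $u$ a new path with string
$\sigma$ whose end satisfies $A$.
\item[(M2)] Take a walk from $u$ to $v$ with string $\sigma$. If $u$ satisfies
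$[\sigma]A$, conclude that $v$ satisfies $A$. If $v$ satisfies $A$, conclude that
$u$ satisfies $\dia\sigma A$.
\item[(M3)] At any label, form or decompose a conjunction, or apply modus ponens.
\item[(M4)] Conclude that a label satisfies a previously derived formula, by
importing one copy of its derivation.
\end{enumerate}
Each move consists of logical inferences, or of a cut whose other premise is
closed by logical inferences, identities or an import. A cut against an identity
duplicates a formula, so no assumption need be lost. Each move therefore has
polynomial size, apart from the import, and leaves just one open branch.

\subsection{Tree Atoms and Derived Atoms}\label{s:atoms}

Let $P$ be a set of path axioms, let $\der$ be a derivation of a polytree sequent
in $\Lab_P+\cut$, and let $\Lambda$ be a sequent of $\der$. The \emph{tree atoms}
of $\Lambda$ are those of the end sequent and those added by $\ru{box}$. The others
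are the \emph{derived atoms}. We list them as $e_1,\dots,e_n$, in the order in
which they appear on the way up from the end sequent. Deleting them leaves a
polytree sequent $\Lambda^\circ$ with the same labels.

Edges coming from tree atoms have \emph{rank} $0$, and the edges coming from $e_i$
have rank $i$. Each edge $(x,a,y)$ of positive rank has a \emph{supporting walk}
\begin{equation}\label{e:supp}
(v_0,a_1,v_1),\ \dots,\ (v_{k-1},a_k,v_k),\qquad v_0=x,\quad v_k=y,\quad k\le\ell,
\end{equation}
made of edges of smaller rank. This is the walk used by the inference that added
the atom, or its reverse. If $\sigma=a_1\cdots a_k$, then either $\sigma=a$ (for
an equality rule), or one of $\sigma A\to aA$ and $\sigma^{-1}A\to a^{-1}A$ belongs
to $P$.

Now replace each sequent $\Lambda$ of $\der$ by $\Lambda^\circ$. Inferences that
add a derived atom disappear. All others remain correct, \emph{except for
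$\ru{dia}$ along an edge of positive rank}. The next two sections repair these
inferences in different ways.

\section{From Labeled to Cut-Free Shallow Nested Calculi}\label{s:cf}

\subsection{A Direct Translation}

Keep the notation of Section~\ref{s:atoms}, and put $Y_v=\nest_v(\Lambda^\circ)$.

\begin{lemma}\label{l:slide}
Let $(x,a,y)$ be an edge of rank at most $i$, and let $X$ be a nested sequent.
Then $X,Y_x$ follows from $X,a\{Y_y\}$ by $O(\ell^i)$ applications of $\ru{dis}$,
$\ru{w}$, $\ru{c}$ and $\ru{GP}$, with sequents of size
$O(|X|+|\Lambda|+i\ell)$.
\end{lemma}

\begin{proof}
We use induction on $i$.

\textbf{Base case.} For a tree edge we can write $Y_x=U,a\{V\}$ and
$Y_y=V,a^{-1}\{U\}$. Start with $X,a\{V,a^{-1}\{U\}\}$. Weakening by $U$ and two
display inferences give $U,a\{V,a^{-1}\{X,U\}\}$. Weakening by $X$ and a display
inference give $a^{-1}\{X,U\},a^{-1}\{X,U\},V$. Contraction and a display
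inference give $X,U,a\{V\}$.

\textbf{Inductive step.} Take the supporting walk~\eqref{e:supp}. From
$X,a\{Y_y\}$ we obtain $X,(a_1\cdots a_k)\{Y_y\}$, either trivially, by $\ru{GP}$,
or by Lemma~\ref{l:basic}(i). For $s=k,\dots,1$ in turn, display
$a_s\{Y_{v_s}\}$ and replace it by $Y_{v_{s-1}}$, using the induction hypothesis
with the context $(a_1\cdots a_{s-1})^{-1}\{X\}$. The number of inferences
satisfies $f(i)\le\ell f(i-1)+O(\ell)$, and the context gains at most $\ell$
nestings at each level of the recursion.
\end{proof}

\begin{theorem}\label{t:cfup}
Let $\der$ be a derivation in $\Lab_P$ of a polytree sequent, of size $N$ and with
at most $n$ derived atoms in each sequent. Then $\der$ translates into a
derivation in $\Sh_P$ of size $\ell^nN^{O(1)}$, which is at most
$2^{O(\sqrt N)}$.
\end{theorem}

\begin{proof}
Consider $\ru{dia}$ along an edge $(x,a,y)$ of positive rank, with conclusion
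$\Lambda$ and premise $\Lambda,y:A$. The premise translates to $Y_y,A$, from which
weakening and display give $Y_x,a\{Y_y,A\}$. The formula $\dia aA$ occurs at the
root of $Y_x$. So $\ru{dia}$, or contraction if $a=\eps$, gives $Y_x,a\{Y_y\}$.
Lemma~\ref{l:slide} gives $Y_x,Y_x$, and we contract. The other inferences are
translated as in Lemma~\ref{l:poly}, without cuts. This proves the first bound.

A branch leading to a sequent with $n$ derived atoms contains sequents with
$1,2,\dots,n$ derived atoms. Hence we may take $n\le\sqrt{2N}$.
\end{proof}

\subsection{A Matching Lower Bound}

A labeled derivation can reuse a derived atom freely. We construct an axiom for
which each atom is needed twice to obtain the next.

\begin{theorem}\label{t:cflow}
There is a single axiom $\Pi A\to\wdi A$ with the following property, where $P$
consists of this axiom. For every $n\ge1$, some polytree sequent $\Lambda_n$ has a
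derivation in $\Lab_P$ with $n+2$ inferences and size $O(n^2)$, while every
derivation of $\nest(\Lambda_n)$ in $\Sh_P$ contains at least $2^n-1$ distinct
$\ru{GP}$ inferences.
\end{theorem}

\begin{proof}
\textbf{A graph with three edge types.} Take vertices
$x_i,y_i,y_i',u_i,f_i,g_i$ for $0\le i\le n$, all distinct except that
$y_0=y_0'$. The typed edges
\[
x_i\xrightarrow{\so a}y_i',\quad
y_i'\xrightarrow{\so b}u_i,\quad y_i\xrightarrow{\so b}u_i,\quad
y_i'\xrightarrow{\so c}f_i,\quad g_i\xrightarrow{\so c}y_i,\quad
x_i\xrightarrow{\so c}x_{i-1}\ \ (\text{the last for }i\ge1)
\]
form a tree, in which the two $\so b$-edges coincide for $i=0$. Add the edges
$e_i\colon x_i\xrightarrow{\so a}y_i$, of which $e_0$ is already present. Define
the words
\[
\mu=\so c\,\so c^{-1}\so b\,\so b^{-1}\so c^{-1}\so c,\qquad
\lambda=\so a\,\mu^{-1}\so a^{-1},\qquad
\nu=\so c\,\lambda\lambda\,\so c^{-1}\so a\,\mu,
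\]
where an inverse letter denotes a backward traversal.

In a walk reading $\mu$, the part $\so b\,\so b^{-1}$ starts at a vertex with an
outgoing $\so c$-edge and ends at one with an incoming $\so c$-edge. Hence there
is exactly one such walk for each $i$. It goes from $y_i'$ to $y_i$ within the
tree. It follows that the walks reading $\lambda$ are closed walks, one at each
$x_i$, which traverse $e_i$ forward and return within the tree. Consequently the
walks reading $\nu$ are as follows: for each $i\ge1$ there is one from $x_i$ to
$y_i$, and apart from tree edges it only traverses $e_{i-1}$, twice and forward.

\textbf{Removing the types.} Replace each vertex $v$ by a directed path
$v^0\to v^1\to\dots\to v^6$, called a \emph{rail}. Put $j(\so a)=4$, $j(\so b)=5$
and $j(\so c)=6$, and replace each edge $u\xrightarrow{t}v$ by a \emph{cross edge}
$u^0\to v^{j(t)}$. Call the resulting graph $G$, and keep the names $e_i$. A cross
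edge can only be the first edge of a directed path, and that path then has at most
three edges. So every directed path with at least four edges lies on a rail.

Let $\tau=\wdi^6\bdi^6$. A walk with string $\tau$ starts at some $v^0$ and goes up
and down its rail. Encode the letter $t$ by $\wdi\bdi^{j(t)}$, and $t^{-1}$ by the
inverse string. A walk with string $\wdi\bdi^{j(t)}$ from $u^0$ to $v^0$ must
consist of the cross edge $u^0\to v^{j(t)}$ and a descent along the rail. Form
$\Pi$ by encoding each letter of $\nu$, putting $\tau$ before and after each code,
and appending $\wdi^4$. This string does not depend on $n$.

Give $e_i$ the weight $2^i-1$, and all other edges of $G$ the weight $0$. The
weight of a walk is the sum of the weights of its edges, with backward traversals
counted negatively. We have shown:
\begin{quote}
$(*)$ Every walk in $G$ with string $\Pi$ goes from $x_i^0$ to $y_i^4$ for some
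$i\ge1$, and has weight $2^i-2$. For each $i\ge1$ there is such a walk that avoids
$e_i,\dots,e_n$.
\end{quote}
Let $\Lambda_n$ consist of the polytree $G-\{e_1,\dots,e_n\}$ and the formulae
$x_n^0:\wdi p$ and $y_n^4:\overline p$. By $(*)$ we can add $e_1,\dots,e_n$
bottom-up and finish with $\ru{dia}$ and $\ru{id}$. Each sequent has size $O(n)$.

\textbf{The lower bound.} A derivation of $\nest(\Lambda_n)$ in $\Sh_P$ contains
only the formulae $\wdi p$, $p$ and $\overline p$, so it has a single branch. After
removing repetitions we may assume that its sequents are distinct. Working upward,
we equip the polytree of each sequent with a graph homomorphism $\varphi$ into $G$
and an integer function $\kappa$ on its nodes. If $k$ is the number of $\ru{GP}$
inferences below the sequent, we require:
\begin{enumerate}
\item[(a)] for each atom $Ruv$, the edge $\varphi(u)\to\varphi(v)$ has weight
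$\kappa(v)-\kappa(u)$;
\item[(b)] if $\wdi p$ occurs at $u$, then $\varphi(u)=x_n^0$ and $\kappa(u)\ge0$;
\item[(c)] if $\overline p$ occurs at $u$, then $\varphi(u)=y_n^4$ and
$\kappa(u)\le k$;
\item[(d)] if $p$ occurs at $u$ and $\varphi(u)=y_n^4$, then $\kappa(u)\ge2^n-1$.
\end{enumerate}
For the end sequent take the inclusion and $\kappa=0$. Read upward, display,
weakening and contraction only move the root, delete material or copy it. They
preserve the conditions if copies inherit their values. The rule $\ru{dia}$ adds
$p$ at a successor of a node containing $\wdi p$, and (d) then follows from (a)
and (b).

Consider $\ru{GP}$ with conclusion $X,\Pi\{Y\}$ and premise $X,{\circ}\{Y\}$. By
$(*)$, the roots of $X$ and $Y$ are mapped to some $x_i^0$ and $y_i^4$, and
$\kappa$ increases by $2^i-2$ from the first to the second. Map the new edge to
$e_i$, and increase $\kappa$ by one throughout $Y$. All four conditions then hold
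for $k+1$.

The root of the initial sequent contains both $p$ and $\overline p$. There, (c)
and (d) give $k\ge2^n-1$.
\end{proof}

\section{From Labeled to Shallow Nested Calculi with Cut}\label{s:cut}

With cut, each derived atom can be expressed by a lemma that follows from the
lemmas for its supporting walk. In a tree, however, a lemma has to be derived
again whenever it is used, and the cost is still exponential. We shall arrange for
each stage to use the previous one \emph{once}, under a single string of boxes
that reaches every place where it is needed.

\subsection{Covering Many Strings by One}

The \emph{height} $\hgt(\sigma)$ of a string is its number of $\wdi$'s minus its
number of $\bdi$'s. Its \emph{range} is the set of heights of its prefixes. We say
that $\tau$ \emph{covers} $\sigma$ if, in every graph, a walk from $u$ to $v$ with
string $\sigma$ guarantees a walk from $u$ to $v$ with string $\tau$. The next
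lemma is a discrete form of the mountain climbing
theorem~\cite{Whi66,HHMN88,GPY89}. We include the usual parity argument to obtain
the bound.

\begin{lemma}\label{l:mountain}
If $\sigma$ and $\sigma'$ both have height $H$ and range $\{0,\dots,H\}$, then
some string of length at most $(|\sigma|+1)(|\sigma'|+1)$ covers both.
\end{lemma}

\begin{proof}
Take two paths with strings $\wdi\sigma\wdi$ and $\wdi\sigma'\wdi$, and give each
vertex the height of the prefix leading to it. The least and greatest heights
occur only at the endpoints. Form a graph whose nodes are the pairs of vertices of
equal height, one from each path. Two pairs are adjacent if they are adjacent in
both coordinates.

The pair of first vertices and the pair of last vertices have degree one. Any
other pair consists of two inner vertices. If these have $i$ and $i'$ higher
neighbors, the pair has the even degree $ii'+(2-i)(2-i')$. So the two nodes of odd
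degree lie in the same component. Take a shortest path between them and remove its
first and last edge. Its two projections are walks with the same string, and they
join the ends of the $\sigma$-part and of the $\sigma'$-part without leaving those
parts. That string covers $\sigma$ and $\sigma'$.
\end{proof}

\begin{lemma}[Covering]\label{l:cover}
Let $\alpha,\beta$ be strings, and let $\Omega$ be a finite set of strings of
height $0$. Suppose that the ranges of all these strings lie between
$\hgt(\alpha)$ and $\hgt(\beta)$. Call a vertex of a graph \emph{anchored} if both
a walk with string $\alpha$ and a walk with string $\beta$ start at it.

There is a string $W$, computable in polynomial time from $\alpha,\beta,\Omega$,
with the following property. If $u$ and $v$ are anchored, and either $u=v$ or some
walk from $u$ to $v$ has its string in $\Omega$, then some walk from $u$ to $v$ has
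string $W$.
\end{lemma}

\begin{proof}
For $\omega\in\Omega$, Lemma~\ref{l:mountain} applies to $\alpha^{-1}\beta$ and
$\alpha^{-1}\omega\beta$, with $H=\hgt(\beta)-\hgt(\alpha)$. Let $\tau_\omega$
cover both, and put $W_\omega=\alpha\tau_\omega\beta^{-1}$.

Suppose that $u,v$ are anchored and joined by a walk with string $\eps$ or
$\omega$. Let $u'$ be the end of an $\alpha$-walk from $u$, and $v'$ the end of a
$\beta$-walk from $v$. There is a walk from $u'$ to $v'$ with string
$\alpha^{-1}\beta$ or $\alpha^{-1}\omega\beta$, and hence one with string
$\tau_\omega$. So there is a $W_\omega$-walk from $u$ to $v$.

Let $W$ be the concatenation of all $W_\omega$. To get from $u$ to $v$, use one
factor to move, if necessary, and use each of the others to stay in place.
\end{proof}

\subsection{Translating the Path Axiom Extensions in Polynomial Time}

Let $\der$ be as in Section~\ref{s:atoms}, of size $N$. Fix a sequent $\Lambda$ of
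$\der$ with derived atoms $e_1,\dots,e_n$, one label of $\Lambda$, which we call
\emph{marked}, and a formula $A$ of $\der$. Call a formula \emph{cheap} if it has a
derivation in $\Sh_P+\cut$ of size $N^{O(1)}$.

Let $T$ be the polytree of $\Lambda^\circ$. For a label $v$, the formula $T_v$
describes $T$ as seen from $v$. It is the conjunction of $A$, if $v$ is marked, and
of $\dia aT'_{v'}$ for each tree edge $(v,a,v')$, where $T'$ is the part of $T$
beyond that edge. The empty conjunction is $\top$. To each edge $e=(x,a,y)$ of
$\Lambda$ we assign the formula
\[
L_e\ :=\ T_x\to\dia aT_y .
\]
Our aim is to show that every $L_e$ is cheap.

For tree edges this is immediate: unfold $T_x$ into a copy of $T$ by (M1), and
reassemble $T_y$ by (M2) and (M3). For an edge $e$ with supporting
walk~\eqref{e:supp}, we use the following procedure, which we call
\emph{following the walk}. Start at a label $w_0$ satisfying $T_x$. Suppose that
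$w_s$ satisfies $T_{v_s}$, and that we can show it to satisfy $L_f$ for the next
edge $f=(v_s,a_{s+1},v_{s+1})$. Then (M3) and (M1) give a label $w_{s+1}$
satisfying $T_{v_{s+1}}$. After $k$ steps, $w_0$ satisfies
$\dia{a_1\cdots a_k}T_y$. It therefore satisfies $\dia aT_y$, either trivially or
by Lemma~\ref{l:basic}(iii).

Fix a label $r$ and put $Z=T_r$. Let $\pi_v$ be the string of the tree path from
$r$ to $v$. By the case of tree edges, $Z\to\dia{\pi_v}T_v$ and
$T_v\to\dia{\pi_v^{-1}}Z$ are cheap. The \emph{defect} of an edge $(x,a,y)$ is
$\hgt(\pi_xa\pi_y^{-1})$. Defects have absolute value at most $N$, change sign
under reversal, and vanish on tree edges.

\begin{lemma}\label{l:phase}
Let $\gamma$ be a string of length $N^{O(1)}$ and height $d\ge0$, with
$\gamma=\eps$ if $d=0$. Suppose that $Z\to\dia\gamma Z$ and
$Z\to\dia{\gamma^{-1}}Z$ are cheap, and that the defects of all edges of rank at
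most $t$ are multiples of $d$. Then $L_e$ is cheap for all these edges.
\end{lemma}

\begin{proof}
For $0\le i\le t$, let $C_i^v$ be the conjunction of the formulae $L_e$ such that
$e$ starts at $v$ and has rank between $1$ and $i$. Put $M_i=(t-i)\ell N$ and
\[
K_i\ :=\ Z\to\bigwedge_{|j|\le M_i}\ \bigwedge_v\ [\gamma^j\pi_v]\,C_i^v .
\]
These formulae have polynomial size, and $K_0$ is cheap because each $C_0^v$ is
$\top$. For each $i\ge1$ we find a string $W$ of polynomial length such that
\begin{equation}\label{e:step}
[W]K_{i-1}\to K_i
\end{equation}
is cheap, with bounds independent of $i$.

\textbf{Choice of $W$.} Take an edge of rank $i$, with supporting
walk~\eqref{e:supp}, and integers $|j|\le M_i$ and $0\le s<k$. The height of
$\pi_{v_0}a_1\cdots a_s\pi_{v_s}^{-1}$ is the sum of the defects of the first $s$
edges of the walk. It is thus a multiple of $d$ of absolute value at most
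$\ell N$. So there is an integer $j'$ with $|j'|\le M_{i-1}$ for which
\begin{equation}\label{e:omega}
\gamma^j\,\pi_{v_0}\,a_1\cdots a_s\,\pi_{v_s}^{-1}\,\gamma^{-j'}
\end{equation}
has height $0$. (If $d=0$, take $j'=j$.) Let $\Omega$ be the set of these
polynomially many strings.

If $d=0$, then all defects involved vanish. Every prefix of a string in $\Omega$
then has the height of some $\pi_v$. In this case let $\alpha$ and $\beta$ be
strings $\pi_v$ of least and greatest height. If $d>0$, let $m=N^{O(1)}$ bound the
lengths of the strings in $\Omega$. Among the prefixes of $\gamma^m$ and of
$\gamma^{-m}$, choose $\alpha$ of least and $\beta$ of greatest height. Then
$\hgt(\alpha)\le-m$ and $\hgt(\beta)\ge m$.

In both cases Lemma~\ref{l:cover} applies and provides $W$. Moreover,
$Z\to\dia\alpha\top$ and $Z\to\dia\beta\top$ are cheap. So any label satisfying
$Z$ can be made anchored by (M4), (M3) and (M1).

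\textbf{Derivation of~\eqref{e:step}.} We give a polytree derivation. Let $w$
satisfy $[W]K_{i-1}$ and $Z$, and make $w$ anchored. There is then a $W$-walk from
$w$ to itself, so $w$ satisfies $K_{i-1}$. Decomposing the consequent of $K_i$
produces polynomially many branches. In each of them, a label $w_0$ lies at the
end of a path from $w$ with string $\gamma^j\pi_v$, and we must show that $w_0$
satisfies one conjunct $L_e$ of $C_i^v$. If $e$ has rank less than $i$, this
follows from $K_{i-1}$ at $w$.

If $e$ has rank $i$, assume that $w_0$ satisfies $T_v$, and follow the supporting
walk of $e$. At stage $s$ we need $L_f$ at $w_s$, where $f$ is the next edge. If
$f$ is a tree edge, we import $L_f$. Otherwise, take $j'$ as in~\eqref{e:omega} and
import the cheap formula
\[
T_{v_s}\to\dia{\pi_{v_s}^{-1}\gamma^{-j'}}Z .
\]
It yields a label $u$ satisfying $Z$, which we make anchored. The walk from $w$
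through $w_0,\dots,w_s$ to $u$ has the string~\eqref{e:omega}. By
Lemma~\ref{l:cover} there is a $W$-walk from $w$ to $u$, so $u$ satisfies
$K_{i-1}$. The walk from $u$ back to $w_s$ has string $\gamma^{j'}\pi_{v_s}$, where
$|j'|\le M_{i-1}$. Hence $w_s$ satisfies $C_{i-1}^{v_s}$, which has $L_f$ as a
conjunct.

We have made polynomially many moves. The imports were built from the formulae for
tree edges, the two hypotheses on $\gamma$, and Lemma~\ref{l:basic}(iii). By
Lemma~\ref{l:poly}, the formula~\eqref{e:step} is cheap.

\textbf{Conclusion.} We obtain $K_i$ from \emph{one} copy of the derivation of
$K_{i-1}$, by $|W|$ necessitations and modus ponens with~\eqref{e:step}. Each stage
therefore adds only $N^{O(1)}$ symbols, and $K_t$ is cheap. Finally, let
$e=(x,a,y)$ have rank between $1$ and $t$. From a label $w_0$ satisfying $T_x$ we
reach a label satisfying $Z$ along $\pi_x^{-1}$. Importing $K_t$ there and using
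its conjunct for $j=0$ and $v=x$, we find that $w_0$ satisfies $\dia aT_y$. So
$L_e$ is cheap.
\end{proof}

\begin{lemma}\label{l:all}
The formula $L_e$ is cheap for every edge $e$ of $\Lambda$.
\end{lemma}

\begin{proof}
We proceed in rounds, starting with $\gamma=\eps$ and $d=0$. In each round, apply
Lemma~\ref{l:phase} with the largest possible $t\le n$. If $t=n$, we are done.

Otherwise, let $(x,a,y)$ have rank $t+1$. Its defect $\delta$ is not a multiple of
$d$. The formulae for this edge and for its reverse are cheap, since we can follow
their supporting walks and import the at most $\ell$ formulae needed. Hence
$Z\to\dia gZ$ and $Z\to\dia{g^{-1}}Z$ are cheap for the string
$g=\pi_xa\pi_y^{-1}$, which has height $\delta$. Choose integers $|i|,|j|\le N$
with $id+j\delta=\gcd(d,\delta)$, and start the next round with $\gamma^ig^j$ in
place of $\gamma$.

In the first round, all edges of the supporting walk have defect $0$. So
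$\delta=\hgt(a)-\hgt(a_1\cdots a_k)$, and the new value of $d$ lies between $1$ and
$\ell+1$. In each later round, $d$ is replaced by a proper divisor. There are thus
at most $\ell+2$ rounds. This number does not depend on $N$, so all bounds remain
polynomial.
\end{proof}

\begin{theorem}\label{t:path}
Let $P$ be a finite set of path axioms. Every derivation of a polytree sequent in
$\Lab_P+\cut$ can be translated in polynomial time into a derivation in
$\Sh_P+\cut$. In particular, the output has polynomial size.
\end{theorem}

\begin{proof}
By Section~\ref{s:atoms} and Lemma~\ref{l:poly}, it suffices to repair $\ru{dia}$
along an edge $e=(x,a,y)$ of positive rank. Let its conclusion be $\Lambda$, which
contains $x:\dia aA$. We infer $\Lambda^\circ$ by a cut from $\Lambda^\circ,y:A$
and $\Lambda^\circ,y:\overline A$. The first of these comes from the premise of the
given inference. In the second, $y$ satisfies $A$. Take $y$ as the marked label.
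By (M2) and (M3), $x$ satisfies $T_x$. We import $L_e$ from Lemma~\ref{l:all}, and
find that $x$ satisfies $\dia aT_y$, and hence $\dia aA$. Since $x:\dia aA$ is in
the sequent, an identity closes the branch.

There are at most $N$ such repairs, each of polynomial size, and they are
independent of one another. The strings in Lemma~\ref{l:mountain} are found by a
shortest path search, and all other constructions are explicit. This gives the
bound on time.
\end{proof}

\section{From Path Axioms to General Path Axioms}\label{s:gen}

When $|\Sigma|\ge2$, the labeled rule creates fresh labels on a cycle, and the
method of Section~\ref{s:atoms} no longer applies. For guarded axioms we use a
different one. Each label is represented by a list of truth values, and these
values are themselves defined by formulae.

\subsection{Translating the Guarded Extensions}

Let $GP$ consist of guarded axioms, and let $\der$ be a derivation of a polytree
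sequent in $\Lab_{GP}+\cut$, of size $N$. Let $\Phi$ be the set of formulae $A$
such that some $v:A$ occurs in $\der$, and put $\rho=(\ell+1)N$.

We argue by \emph{Hilbert steps}. Such a step is modus ponens, necessitation, an
instance of an axiom in $GP$, or an instance of one of a fixed finite set of
theorems of $\Kt$. An instance of a fixed theorem is derived by substituting into
a fixed $\mathsf{SKT}$ derivation. By Lemma~\ref{l:basic}, polynomially many
Hilbert steps on polynomially many distinct subformulae give a derivation in
$\Sh_{GP}+\cut$ of polynomial shared size.

Put $\mathsf EB=B\vee\wdi B\vee\bdi B$ and $\mathsf UB=\neg\mathsf E\neg B$. The
iterates $\mathsf E^rB$ and $\mathsf U^rB$ say that $B$ holds somewhere,
respectively everywhere, within distance $r$. Each adds $O(r)$ distinct
subformulae. By induction on $r$, the laws of a normal box $\mathsf U^r$ with dual
$\mathsf E^r$ take polynomially many Hilbert steps. The same holds for
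$\mathsf E^rB\to\mathsf E^{r+1}B$ and for
\begin{gather}
B\to\mathsf U^r\mathsf E^rB,\label{e:sym}\\
\mathsf E^r(B\wedge\dia aC)\to\mathsf E^{r+1}(C\wedge\dia{a^{-1}}B).\label{e:turn}
\end{gather}
Call a formula $b$ \emph{rigid over} $S$ if we have derived
$S\wedge b\to\mathsf U^\rho b$ and $S\wedge\neg b\to\mathsf U^\rho\neg b$.
Rigidity persists when $S$ is strengthened.

\begin{lemma}[Choosing Truth Values]\label{l:name}
Suppose that $S\to\mathsf E^r\theta$ has been derived, where $r\le\rho$. With
$N^{O(1)}$ further steps and subformulae we can construct a formula $S^*$ and
formulae $b_A$ $(A\in\Phi)$ rigid over $S^*$, and derive
\[
S^*\to S\qquad\text{and}\qquad
S^*\to\mathsf E^r\Bigl(\theta\wedge\bigwedge_{A\in\Phi}(A\leftrightarrow b_A)\Bigr).
\]
Moreover, $\neg S$ follows from $\neg S^*$ in $N^{O(1)}$ steps.
\end{lemma}

\begin{proof}
We treat one $A\in\Phi$ at a time. Put
\[
B=\mathsf E^r(\theta\wedge A),\qquad
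b_A=\mathsf E^\rho(S\wedge B),\qquad
S'=S\wedge\bigl(B\vee\neg\mathsf E^{2\rho}(S\wedge B)\bigr).
\]
By~\eqref{e:sym} we have $S'\wedge B\to\mathsf U^\rho b_A$. The formula
$\neg\mathsf E^{2\rho}(S\wedge B)$ is $\mathsf U^\rho\neg b_A$, so we also have
$S'\wedge\neg B\to\mathsf U^\rho\neg b_A$. It follows that $S'$ implies
$B\leftrightarrow b_A$, and that $b_A$ is rigid over $S'$.

Next, $S'\wedge B$ implies $\mathsf E^r(\theta\wedge A\wedge b_A)$. By the
hypothesis, $S'\wedge\neg B$ implies
$\mathsf E^r(\theta\wedge\neg A\wedge\neg b_A)$. Hence $S'\to\mathsf E^r\theta'$
for $\theta'=\theta\wedge(A\leftrightarrow b_A)$.

Finally, both $S\wedge B$ and $S\wedge\neg\mathsf E^{2\rho}(S\wedge B)$ imply $S'$.
Distinguishing cases on $\mathsf E^{2\rho}(S\wedge B)$ gives
$S\to\mathsf E^{2\rho}S'$. So $\neg S$ follows from $\neg S'$ by necessitation.

Continue with $S'$, $\theta'$ and the next member of $\Phi$. There are at most $N$
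rounds, and each adds polynomially many steps and subformulae.
\end{proof}

\begin{definition}[Naming]
A \emph{naming} of a sequent $\Lambda$ with radius $r\le\rho$ consists of a formula
$S$ and formulae $b_{v,A}$ rigid over $S$, for all labels $v$ of $\Lambda$ and all
$A\in\Phi$. Writing $\chi_v=\bigwedge_{A\in\Phi}(A\leftrightarrow b_{v,A})$, we
require derivations of:
\begin{enumerate}
\item[(N1)] $S\to\mathsf E^r\chi_v$ for each label $v$, and
$S\to\mathsf E^r(\chi_u\wedge\dia a\chi_v)$ for each edge $(u,a,v)$;
\item[(N2)] $S\to\neg b_{v,A}$ for each $v:A$ in $\Lambda$.
\end{enumerate}
\end{definition}

Under $S$, every $b_{v,A}$ has a constant value within distance $\rho$. We
therefore obtain, in polynomially many steps,
\begin{gather}
S\wedge\neg b_{v,A}\to\mathsf U^\rho(\chi_v\to\neg A),\qquad
S\wedge\mathsf E^\rho(\chi_v\wedge\neg A)\to\neg b_{v,A},\label{e:read}\\
S\wedge\mathsf E^\rho(\chi_u\wedge\chi_v)\to
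 \mathsf U^\rho(\chi_u\leftrightarrow\chi_v).\label{e:equal}
\end{gather}

\begin{theorem}\label{t:guard}
Let $GP$ be a finite set of guarded axioms. Every derivation of a polytree sequent
in $\Lab_{GP}+\cut$ can be translated into a derivation in $\Sh_{GP}+\cut$ of
polynomial shared size. Its shared representation is computable in polynomial
time.
\end{theorem}

\begin{proof}
We name the sequents of $\der$ from the end sequent upward. The radius starts at
$N$ and grows by at most $\ell$ per inference, so it never exceeds $\rho$. At each
inference we ensure that the formula $\neg S$ for the conclusion follows from the
corresponding formulae for the premises.

\textbf{Base case.} Root the end sequent at a label $o$. For a label $v$, let
$F_v$ be the conjunction of the formulae $\overline A$ with $v:A$ in the sequent,
and of the formulae $\dia aF_{v'}$ for the edges $(v,a,v')$ to the children of $v$.
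Start with $S=F_o$, and choose the $b_{o,A}$ by Lemma~\ref{l:name}, with
$\theta=F_o$ and $r=0$.

Suppose that $S\to\mathsf E^r(F_v\wedge\chi_v)$ has been derived and that
$(v,a,v')$ leads to a child. By~\eqref{e:turn}, Lemma~\ref{l:name} applies with
radius $r+1$ and $\theta=F_{v'}\wedge\dia{a^{-1}}\chi_v$. Use it to choose the
$b_{v',A}$, and replace $S$ by $S^*$. Once all labels have been treated,
\eqref{e:turn} gives (N1) with radius $N$, and~\eqref{e:read} gives (N2). The
formula $\neg F_o$ follows from the negation of the final $S$.

\textbf{Inductive step.} Suppose that the conclusion of an inference has a naming
with formula $S$ and radius $r$. By (N2) and~\eqref{e:read}, $S$ implies
$\mathsf U^\rho(\chi_v\to\neg A)$ for each $v:A$ in the conclusion. We combine this
with (N1).

For $\ru{id}$, we get $S\to\mathsf E^r(\overline p\wedge p)$, and hence $\neg S$.

For $(\vee)$, we get $S\to\mathsf E^r(\chi_x\wedge\neg A\wedge\neg B)$.
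By~\eqref{e:read}, the same data name the premise.

For $(\wedge)$, we get $S\to\mathsf E^r(\chi_x\wedge(\neg A\vee\neg B))$, and hence
$S\to\neg b_{x,A}\vee\neg b_{x,B}$. Name the premises using $S\wedge\neg b_{x,A}$
and $S\wedge\neg b_{x,B}$. The case of $\cut$ is the same, with $B=\overline A$.

For $\ru{dia}$, we get $S\to\mathsf E^r(\dia a\chi_y\wedge\neg\dia aA)$, and hence
$S\to\mathsf E^{r+1}(\chi_y\wedge\neg A)$. By~\eqref{e:read}, the same data name
the premise.

For $\ru{box}$, we get $S\to\mathsf E^r(\chi_x\wedge\dia a\neg A)$. Choose the
values at $y$ by Lemma~\ref{l:name}, with radius $r+1$ and
$\theta=\neg A\wedge\dia{a^{-1}}\chi_x$. By~\eqref{e:turn} and~\eqref{e:read}, this
names the premise with radius $r+2$.

For $\ru{GP}$, we use the hypothesis $|\Pi|\le1$. The walk from $x$ to $y$ is empty
or a single edge, so (N1) gives $S\to\mathsf E^r(\chi_x\wedge\dia\Pi\chi_y)$. The
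axiom yields
\[
S\to\mathsf E^r(\chi_x\wedge\dia\Sigma\chi_y).
\]
If $|\Sigma|\le1$, this and~\eqref{e:turn} give (N1) for the new atom. Otherwise,
let $\Sigma=a_1\cdots a_k$, and let $x=z_0,z_1,\dots,z_k=y$ be the new path. For
$s=1,\dots,k-1$, choose the values at $z_s$ by Lemma~\ref{l:name}, with radius
$r+s$ and
\[
\theta=\dia{a_s^{-1}}\chi_{z_{s-1}}\wedge\dia{a_{s+1}\cdots a_k}\chi_y .
\]
Each time, the hypothesis of the lemma follows from the previous stage
by~\eqref{e:turn}. All new edges then satisfy (N1) with radius $r+k$.

For the equality rules, (N1) for $x=x$ follows from (N1) for the label $x$, and
(N1) for $R_axz$ follows from (N1) for $x=y$ and $R_ayz$ by~\eqref{e:equal}
and~\eqref{e:turn}.

Each of the at most $N$ inferences has required polynomially many steps and
subformulae. Going down from the leaves, we derive every $\neg S$, and finally
$\neg F_o$. In the end sequent, $o$ satisfies $F_o$ by (M2) and (M3). Importing
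$\neg F_o$ closes a polytree derivation, and Lemma~\ref{l:poly} completes the
translation. All constructions are explicit, which gives the bound on time.
\end{proof}

\subsection{The Limit of Polynomial Translation}

We now show that the bounds on the lengths of $\Pi$ and $\Sigma$ cannot be
relaxed. Let
\[
GP_0=\{\bdi\wdi A\to\wdi\bdi A,\ \ \wdi\wdi A\to\wdi\bdi A\}.
\]
Call two vertices \emph{linked} if a walk with string $\bdi\wdi$ or $\wdi\wdi$
leads from one to the other. The labeled rules for $GP_0$ provide a common
successor for any two linked labels.

\begin{theorem}\label{t:two}
There are formulae $A_n$ such that $x:A_n$ has a derivation of size $n^{O(1)}$ in
$\Lab_{GP_0}$, while every derivation of $A_n$ in $\Sh_{GP_0}+\cut$ has shared size
$\Omega(2^n/n)$.
\end{theorem}

\begin{proof}
\textbf{The formulae.} We use variables $p_1,\dots,p_n$ and ten further variables
$\so w,\so x_i,\so z,\so z',\so s_i,\so u_i,\so t$, called \emph{sorts}, where
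$i\in\{0,1\}$. Consider the triples
\[
(\so x_0,\so x_1;\so z),\qquad(\so x_i,\so z';\so s_i),\qquad
(\so w,\so s_i;\so u_i),\qquad(\so u_0,\so u_1;\so t).
\]
The first two entries of a triple form a \emph{special pair}. Let $q$ range over
the literals in $p_1,\dots,p_n$, and let $\Theta$ be the conjunction of:
\begin{enumerate}
\item[(1)] $\so k\to\square(\bdi\so l\to\so m)$, for each triple
$(\so k,\so l;\so m)$;
\item[(2)] $\so w\to\wdi\so x_0\wedge\wdi\so x_1$ and $\so z\to\wdi\so z'$;
\item[(3)] $\so z'\wedge q\to\square(\so s_i\to q)$ and
$\so s_i\wedge q\to\square(\so u_i\to q)$, for all $i$ and $q$;
\item[(4)] $\so t\to\bigvee_q\bigl(\blacksquare(\so u_0\to q)\wedge
\blacksquare(\so u_1\to\overline q)\bigr)$.
\end{enumerate}
Put $A_n=\neg(\so w\wedge\Theta\wedge\square\Theta\wedge\square^2\Theta\wedge
\square^3\Theta)$.

\textbf{The labeled derivation.} Start with a label $w$ satisfying $\neg A_n$.
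By (2) it has successors $x_0,x_1$. The structural rules give these a common
successor $z$, which has a successor $z'$ by (2). The structural rules then give
common successors $s_i$ of $x_i$ and $z'$, next $u_i$ of $w$ and $s_i$, and finally
$t$ of $u_0$ and $u_1$. Each label is at most three forward steps from $w$, so it
satisfies $\Theta$. By (1) and (2), each satisfies the sort of the same name.

Now (4) produces $2n$ branches. In the branch for $q$, the label $u_0$ satisfies
$q$ and $u_1$ satisfies $\overline q$. The contrapositives of (3) show that $z'$
satisfies both literals, which closes the branch. Whenever we use an implication,
all of its branches but one close in a bounded number of inferences. So the
derivation is cut-free and has polynomial size.

\textbf{The models.} Let $V=\{0,1\}^n$. A \emph{color} is a function
$c\colon V\to\{0,1\}$ with exactly $2^{n-1}$ zeros. The set $C$ of colors has at
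least $2^{2^{n-1}}$ elements. For each nonempty $S\subseteq C$ we define a Kripke
model $\mathcal M_S$. It has worlds $w^c,x_i^c$ for $c\in S$, worlds
$z^v,z'^v,s_i^v,u_i^v$ for $v\in V$, and worlds $t^{v,v'}$ for distinct
$v,v'\in V$. The edges are
\begin{gather*}
w^c\to x_i^c,\qquad z^v\to z'^v\to s_i^v\to u_i^v,\qquad
u_0^v\to t^{v,v'}\leftarrow u_1^{v'},\\
x_i^c\to z^v,\quad x_i^c\to s_i^v,\quad w^c\to u_i^v\qquad
\text{whenever }c(v)=i.
\end{gather*}
Each of these worlds satisfies exactly the sort of the same name. The worlds
indexed by a single $v$ evaluate $p_1,\dots,p_n$ according to $v$. For each set of
one or two sorts that is not a special pair, add an \emph{auxiliary} world as a
successor of all worlds of those sorts. Every auxiliary world has an edge to every
auxiliary world, itself included. All truth values not yet specified are false.

Inspection of the edges shows that $\Theta$ is true everywhere. So $A_n$ is false
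at each $w^c$.

We claim that linked worlds have a common successor, except for the pairs
$\{x_0^c,x_1^c\}$. An auxiliary world serves, unless the two worlds have sorts
forming a special pair. For the special pairs, the links are as follows.
\begin{itemize}
\item $x_0^c$ and $x_1^{c'}$ are linked only if $c=c'$. This is the exception.
\item $x_i^c$ and $z'^v$ are linked only through $z^v$. Then $c(v)=i$, and $s_i^v$
is a common successor.
\item $w^c$ and $s_i^v$ are linked only through $x_i^c$. Then $c(v)=i$, and
$u_i^v$ is a common successor.
\item $u_0^v$ and $u_1^{v'}$ are linked only through some $w^c$. Then
$c(v)\ne c(v')$, and $t^{v,v'}$ is a common successor.
\end{itemize}
Furthermore, for distinct colors $c,c'$ there is a $v$ with $c(v)=0$ and $c'(v)=1$,
so $x_0^c$ and $x_1^{c'}$ have the common successor $z^v$. We conclude:
\begin{quote}
$(\dagger)$ Both axioms, instantiated with $B$, are true throughout
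$\mathcal M_S$, provided that neither of the sets
$\{c\in S: B\text{ is true at }x_i^c\}$, for $i=0,1$, is a singleton.
\end{quote}

\textbf{Choosing the model.} Take a derivation of $A_n$ of shared size $M$. Read a
nested sequent $Y$ as a formula $\mathcal I(Y)$, with $\eps$ as $\bot$, comma as
$\vee$, and $a\{\cdot\}$ as $[a]$. The rules of $\mathsf{SKT}+\cut$ preserve truth
throughout a model. An inference from $X,\Sigma\{Y\}$ to $X,\Pi\{Y\}$ does so as
well, provided that the axiom instantiated with $\neg\mathcal I(Y)$ is true
throughout the model.

Write all these formulae $\neg\mathcal I(Y)$ using Boolean connectives and
diamonds. List their subformulae as $B_1,\dots,B_m$, each after its own
subformulae. Then $m=O(M)$. It suffices to show that, if $m$ is small, then for
some nonempty $S$ the proviso in $(\dagger)$ holds for every $B_j$.

Call $w^c$ and $x_i^c$ the worlds \emph{of color $c$}, and call all other worlds
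\emph{fixed}. A neighbor of a world of color $c$ is fixed or has color $c$. Let
$k=O(4^n)$ be the number of fixed worlds plus two. Put $h_j=4(4k)^{m-j}$, and
suppose that $h_0\le|C|$. We define sets
$C=S_0\supseteq S_1\supseteq\dots\supseteq S_m$, together with sets $\|B_j\|$ of
worlds of $\mathcal M_C$. Stage $j$ has three parts.
\begin{enumerate}
\item If $B_j$ is a variable or a Boolean combination, define $\|B_j\|$ by the
valuation or by the Boolean operation. If $B_j=\dia aB_l$, put a colored world in
$\|B_j\|$ when it has an $a$-neighbor in $\|B_l\|$. In this case, for each fixed
world $f$, let $Q_f$ be the set of colors of the $a$-neighbors of $f$ in
$\|B_l\|$. In all cases, let $Q_i=\{c:x_i^c\in\|B_j\|\}$ for $i=0,1$. These at most
$k$ sets are the \emph{queries} of stage $j$.
\item Start from $S_{j-1}$. While some query meets the current set in at least one
but fewer than $h_j$ colors, remove these colors. Let $S_j$ be the result.
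\item If $B_j=\dia aB_l$, put a fixed world $f$ in $\|B_j\|$ when it has a fixed
$a$-neighbor in $\|B_l\|$, or when $Q_f$ meets $S_j$.
\end{enumerate}
Each query causes at most one removal, so stage $j$ removes fewer than $kh_j$
colors. All stages after $j$ together remove at most
$k\sum_{l>j}h_l<h_j/2$ colors. For $j=0$ this shows that $S=S_m$ is nonempty. For
$j\ge1$ it shows that each query of stage $j$ either misses $S_j$, or meets $S$ in
at least $h_j/2\ge2$ colors.

In particular, $Q_f$ meets $S_j$ if and only if it meets $S$. By induction on $j$,
a world of $\mathcal M_S$ satisfies $B_j$ if and only if it belongs to $\|B_j\|$.
The queries $Q_0,Q_1$ then ensure the proviso in $(\dagger)$. So $A_n$ is true
throughout $\mathcal M_S$, which is a contradiction.

Hence $4(4k)^m>|C|\ge2^{2^{n-1}}$. Since $\log k=O(n)$ and $m=O(M)$, we obtain
$M=\Omega(2^n/n)$.
\end{proof}

Theorems~\ref{t:path}, \ref{t:guard} and~\ref{t:two} combine into a classification
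by the lengths of the axioms.

\begin{theorem}\label{t:class}
For integers $m,k\ge0$ the following are equivalent.
\begin{enumerate}
\item[(i)] For every set $GP$ of axioms $\Pi A\to\Sigma A$ with $|\Pi|\le m$ and
$|\Sigma|\le k$, derivations of polytree sequents in $\Lab_{GP}$ translate into
derivations in $\Sh_{GP}+\cut$ of polynomial shared size.
\item[(ii)] $\min(m,k)\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every such set is finite. If $k\le1$, apply Theorem~\ref{t:path}, and if $m\le1$,
apply Theorem~\ref{t:guard}. If $m,k\ge2$, then $GP_0$ refutes (i) by
Theorem~\ref{t:two}.
\end{proof}

\section{Concluding Remarks}\label{s:end}

For path axioms, the translation of~\cite{CLRT21} cannot be made polynomial as long
as its output is cut-free, and it can once cut is admitted. Applying
Theorem~\ref{t:path} to the sequents of Theorem~\ref{t:cflow} also shows that cut
gives a superpolynomial speed-up in the display calculus on sequents whose only
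formulae are $\wdi p$ and $\overline p$. That speed-up comes entirely from
reasoning about the accessibility relation.

Two questions are not settled here. First, the translation for guarded axioms
relies on sharing, because Lemma~\ref{l:name} uses $S$ several times in each round.
We do not know whether polynomial size can be reached without sharing, even for
density. Second, Theorem~\ref{t:class} classifies bounds on lengths rather than
individual sets of axioms. The proof of Theorem~\ref{t:two} uses both axioms of
$GP_0$, so it does not decide the case of confluence alone.

\end{document}
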